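\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\title[Mass quantization for the $n$-Liouville equation]{A short proof of the sup+inf inequality and of mass quantization for the $n$-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esposito and Lucia proved that the Dirac masses generated by blowing-up solutions of $-\Delta_n u=he^u$ are integer multiples of the mass of an entire solution, and they derived this from an inequality of ``sup+inf'' type. We give a short proof of both theorems under the original hypotheses. An inequality between two concentric spheres, obtained from a single test function, replaces nonlinear potential theory. An induction on the mass replaces the decomposition into bubbles and the analysis of their clusters.
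\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\geq 2$, be a bounded open set. This note deals with the $n$-Liouville equation
\begin{equation}\label{eq}
-\Delta_n u=h(x)e^u\quad\hbox{in }\Omega,
\end{equation}
where $\Delta_n u=\operatorname{div}(|\nabla u|^{n-2}\nabla u)$ and $h\geq 0$ is continuous. We work with weak solutions, which are locally of class $C^{1,\alpha}$ \cite{Dib,Ser,Tol}. For $n=2$ this is the equation of prescribed Gauss curvature. In higher dimensions it is related to the Ricci curvature of conformal metrics \cite{MaQing} and to log-determinant functionals \cite{EsMa}.

\medskip
Consider a sequence of solutions to
\begin{equation}\label{seq}
-\Delta_n u_k=h_ke^{u_k}\quad\hbox{in }\Omega,\qquad h_k\in C(\Omega),\quad 0\leq h_k\to h\ \hbox{ in }C_{loc}(\Omega),
\end{equation}
such that
\begin{equation}\label{vol}
\sup_k\int_\Omega e^{u_k}<+\infty .
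\end{equation}
Up to a subsequence, there is a Radon measure $\nu$ on $\Omega$ such that
\begin{equation}\label{weak}
h_ke^{u_k}\rightharpoonup\nu\quad\hbox{weakly in the sense of measures.}
\end{equation}
The blow-up set of the sequence is
$$
\mathcal S=\{p\in\Omega:\ u_k(z_k)\to+\infty\hbox{ for some sequence }z_k\to p\},
$$
and we write $\beta_p=\nu(\{p\})$. The concentration-compactness principle of Brezis and Merle \cite{BrMe}, extended to $n\geq3$ in \cite{AgPe}, shows that in the non-compact case $\nu$ has the form $\sum_{p\in\mathcal S}\beta_p\delta_p$, after passing to a subsequence. The question is which values $\beta_p$ can take.

\medskip
The natural unit is the mass of an entire solution. By the work of Chen and Li \cite{ChenLi} for $n=2$, and of Esposito \cite{Esp} for all $n\geq 2$,
\begin{equation}\label{mass}
-\Delta_nU=e^U\hbox{ in }\mathbb R^n,\quad\int_{\mathbb R^n}e^U<+\infty\qquad\Longrightarrow\qquad\int_{\mathbb R^n}e^U=c_n\omega_n,
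\end{equation}
where $c_n=n(\frac{n^2}{n-1})^{n-1}$ and $\omega_n$ is the volume of the unit ball. Several rescaled entire solutions, or bubbles, may collapse at the same point, and the difficulty is to show that the necks between them carry no mass. In the plane this was done by Li and Shafrir \cite{LiSh}, using the $\sup+\inf$ inequality of Shafrir \cite{Sha}; see also \cite{BrLiSh}. Esposito and Lucia \cite{EsLu} extended both results to every dimension, as follows.

\begin{thm}\label{thm:supinf}
Let $0<a\leq b<+\infty$, and let $\Lambda\subset\{h\in C(\Omega):\ a\leq h\leq b\}$ be equicontinuous at every point of $\Omega$. For each nonempty compact set $K\subset\Omega$ and each $C_1>n-1$ there is $C_2=C_2(\Lambda,K,C_1)$ such that
$$
\max_Ku+C_1\inf_\Omega u\leq C_2
$$
for all solutions $u$ of \eqref{eq} with $h\in\Lambda$.
\end{thm}

\begin{thm}\label{thm:main}
Assume \eqref{seq}--\eqref{weak}. Then every $p\in\mathcal S$ satisfies $h(p)>0$ and
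$$
\beta_p\in c_n\omega_n\mathbb N,\qquad\mathbb N=\{1,2,\dots\}.
$$
\end{thm}

In \cite{EsLu}, Theorem \ref{thm:supinf} is obtained from the Wolff potential estimate of Kilpel\"ainen and Mal\'y \cite{KiMa}, a blow-up argument in two cases with a change of center, and a comparison with radial solutions. For Theorem \ref{thm:main} all the bubbles at $p$ are then extracted, and they are merged into clusters by an induction governed by their mutual distances. Huang, Li, Ye and Zhou \cite{HLYZ} follow the same scheme for the Finsler $n$-Laplacian. More recently Esposito and Lucia \cite{EsLu2} have reached the endpoint $C_1=n-1$, assuming a logarithmic modulus of continuity for $h$ and bounds on $\int_\Omega e^u$ and on the boundary oscillation of $u$. We do not address the endpoint here.

\medskip
Our contribution is a shorter proof of Theorems \ref{thm:supinf} and \ref{thm:main}, based on two observations. The first is that the mass in a ball forces a logarithmic drop between two concentric spheres, with the optimal constant and with no symmetry assumption (Lemma \ref{lm:spheres}). Applied outside one bubble, this gives at once the decay estimate behind both theorems. The second is that the bubbles never need to be listed. We fix one of them, centered at $x_k$, and rescale at the \emph{outermost} radius where $|x-x_k|^ne^{u_k}$ reaches the value $1$. Either this radius is the scale of the bubble and $\beta_p=c_n\omega_n$, or $\beta_p$ splits into at least two smaller blow-up masses, and induction applies. Besides standard local estimates for $\Delta_n$, the only result we quote is \eqref{mass}, which is also an input of \cite{EsLu}. The explicit form of the entire solutions is not needed.

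\medskip
Several ingredients are borrowed. The idea that the mass of one bubble dictates the decay of the infimum is that of \cite{EsLu}, and the use of Harnack's inequality on annuli in Corollary \ref{cor:neck} comes from \cite{LiSh,EsLu}. Truncated test functions like the one in Lemma \ref{lm:spheres} are classical in the study of isolated singularities and capacities \cite{Ser,HKM}. The point selection in Lemma \ref{lm:bubble} is a standard device, usually attributed to Schoen. Working inwards from the largest scale, with an induction on the energy, is familiar from bubble trees of harmonic maps \cite{DiTi,Par}.

\medskip
Section \ref{sec:supinf} contains the decay estimates and the proof of Theorem \ref{thm:supinf}. Isolated blow-up points are treated in Section \ref{sec:isolated}, and Theorem \ref{thm:main} is proved in Section \ref{sec:general}. Two well-known lemmas on blow-up are proved in the appendix.

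\section{The $\sup+\inf$ inequality}\label{sec:supinf}

We write $B_r=B_r(0)$, and $C$ denotes constants independent of $k$. We first recall the local estimates that will be used. Let $D\subset\mathbb R^n$ be a bounded connected open set, let $K\subset D$ be compact, and let $A>0$. If $u\in C^1(D)$ satisfies $u\leq A$ and $|\Delta_nu|\leq A$ in $D$, then
\begin{equation}\label{harnack}
\max_Ku\leq\theta\min_Ku+C,
\end{equation}
where $\theta\in(0,1]$ and $C$ depend only on $n,K,D,A$. This is the Harnack inequality \cite{Ser,Tru} for the nonnegative function $A-u$. If also $u\geq-A$, then $u$ is bounded in $C^{1,\alpha}(K)$, with $\alpha\in(0,1)$ and the bound depending on the same data \cite{Dib,Tol}. Finally, an $n$-harmonic function on $\mathbb R^n$ which is bounded from above is constant; this is again a consequence of Harnack's inequality \cite[Chapter 6]{HKM}.

\medskip
Our main tool is the following inequality.

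\begin{lm}\label{lm:spheres}
Let $0<r<R$ and let $u\in C^1(\overline{B_R})$ solve $-\Delta_nu=f$ in $B_R$, where $0\leq f\in L^\infty(B_R)$. If $\gamma>0$ satisfies $n\omega_n\gamma^{n-1}<\int_{B_r}f$, then
\begin{equation}\label{spheres}
\min_{\partial B_R}u\leq\max_{\partial B_r}u-\gamma\log\frac Rr .
\end{equation}
\end{lm}

\begin{proof}
Set $w(x)=\min_{\partial B_R}u+\gamma\log\frac{R}{|x|}$, so that $w\leq u$ on $\partial B_R$. If \eqref{spheres} fails, then $w\geq u+\varepsilon$ on $\partial B_r$ for some $\varepsilon>0$. Therefore
$$
\varphi=1\ \hbox{ in }B_r,\qquad\varphi=\min\Big\{1,\frac{(w-u)^+}{\varepsilon}\Big\}\ \hbox{ in }E=B_R\setminus B_r
$$
defines a nonnegative Lipschitz function which vanishes on $\partial B_R$. Almost everywhere in $E$, its gradient is either $0$ or $\varepsilon^{-1}(\nabla w-\nabla u)$. Since $\xi\mapsto|\xi|^{n-2}\xi$ is monotone, it follows that
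$$
|\nabla u|^{n-2}\nabla u\cdot\nabla\varphi\leq|\nabla w|^{n-2}\nabla w\cdot\nabla\varphi=-\gamma^{n-1}\frac{x}{|x|^n}\cdot\nabla\varphi\qquad\hbox{a.e. in }E.
$$
Testing the equation with $\varphi$ and passing to polar coordinates, we get
$$
\int_{B_r}f\leq\int_{B_R}f\varphi=\int_E|\nabla u|^{n-2}\nabla u\cdot\nabla\varphi\leq-\gamma^{n-1}\int_{\partial B_1}\int_r^R\frac{d}{dt}\varphi(t\sigma)\,dt\,d\sigma=n\omega_n\gamma^{n-1},
$$
against the choice of $\gamma$.
\end{proof}

We will apply Lemma \ref{lm:spheres} outside a bubble. The next lemma, proved in the appendix, provides one near any blow-up point.

\begin{lm}\label{lm:bubble}
Assume \eqref{seq}, and let $z_k\to p\in\Omega$ with $u_k(z_k)\to+\infty$. Suppose that $h(p)>0$ or that \eqref{vol} holds. Then $h(p)>0$ in either case and, up to a subsequence, there are points $x_k\to p$ with $u_k(x_k)\geq u_k(z_k)$ such that, setting $\mu_k=e^{-\frac{u_k(x_k)}n}$,
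\begin{equation}\label{conv}
U_k(y):=u_k(x_k+\mu_ky)+n\log\mu_k\to U(y)\quad\hbox{in }C^1_{loc}(\mathbb R^n).
\end{equation}
Moreover, the number
\begin{equation}\label{M}
M:=\int_{\mathbb R^n}h(p)e^U=\lim_{L\to+\infty}\lim_{k\to+\infty}\int_{B_{L\mu_k}(x_k)}h_ke^{u_k}
\end{equation}
is either $c_n\omega_n$ or $+\infty$, and $M=c_n\omega_n$ if \eqref{vol} holds.
\end{lm}

Only the lower bound $M\geq c_n\omega_n$ enters the next estimate, so the case of infinite mass needs no separate treatment.

\begin{pro}\label{pro:decay}
In the setting of Lemma \ref{lm:bubble}, let $0<\delta<\operatorname{dist}(p,\partial\Omega)$ and $0<\tau<\frac n{n-1}$. There is $C$ such that, for $k$ large,
\begin{equation}\label{decay}
\min_{\partial B_r(x_k)}u_k+n\log r\leq C-\tau\log\frac r{\mu_k}\qquad\hbox{for all }0<r\leq\delta .
\end{equation}
\end{pro}

\begin{proof}
Let $\gamma=n+\tau$. Since $\gamma<\frac{n^2}{n-1}$, we have $n\omega_n\gamma^{n-1}<c_n\omega_n\leq M$. By \eqref{M} we can fix $L$ so that, for $k$ large,
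$$
\int_{B_L}(-\Delta_nU_k)=\int_{B_{L\mu_k}(x_k)}h_ke^{u_k}>n\omega_n\gamma^{n-1}.
$$
By \eqref{conv} we also have $U_k\leq C$ in $\overline{B_L}$. Hence
$$
\min_{\partial B_s}U_k\leq C-\gamma\log\frac sL\qquad\hbox{for all }0<s\leq\frac\delta{\mu_k}.
$$
Indeed, this is trivial for $s\leq L$ and follows from Lemma \ref{lm:spheres} for $s>L$. Taking $s=r/\mu_k$ gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supinf}]
If the statement is false, there are solutions $u_k$ with weights $h_k\in\Lambda$, and points $z_k\in K$, such that
\begin{equation}\label{contra}
u_k(z_k)+C_1\inf_\Omega u_k\to+\infty .
\end{equation}
In particular $u_k(z_k)\to+\infty$. By the Arzel\`a--Ascoli theorem we may assume that $z_k\to p\in K$ and $h_k\to h\geq a$ in $C_{loc}(\Omega)$, so Lemma \ref{lm:bubble} applies. Estimate \eqref{decay} with $\tau=\frac n{C_1}$ and $r=\delta$ yields
$$
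\inf_\Omega u_k\leq C+\frac n{C_1}\log\mu_k=C-\frac{u_k(x_k)}{C_1}\leq C-\frac{u_k(z_k)}{C_1},
$$
which contradicts \eqref{contra}.
\end{proof}

\begin{oss}
The potential estimate used in \cite{EsLu} bounds $u(0)-\inf_{B_{2R}}u$ from below by $c_1(\int_{B_r}f)^{\frac1{n-1}}\log\frac Rr$, with a non-explicit constant $c_1$. It is pointed out there that the optimal value $c_1=(n\omega_n)^{-\frac1{n-1}}$ would simplify the argument. Lemma \ref{lm:spheres} has exactly this constant, at the price of replacing $u(0)$ by $\max_{\partial B_r}u$. At the scale of a bubble these two quantities differ by a bounded amount.
\end{oss}

On annuli where $|x-x_k|^ne^{u_k}$ is bounded, \eqref{decay} turns into an estimate on the mass.

\begin{cor}\label{cor:neck}
In the setting of Lemma \ref{lm:bubble}, let $0<2\delta<\operatorname{dist}(p,\partial\Omega)$. Suppose that, for some $A>0$ and some radii $r_k>0$,
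\begin{equation}\label{neckhyp}
|x-x_k|^ne^{u_k(x)}\leq A\qquad\hbox{for }r_k<|x-x_k|<2\delta .
\end{equation}
Then there are $\theta,C>0$ such that, for $k$ large,
\begin{equation}\label{neck}
\int_{B_\delta(x_k)\setminus B_s(x_k)}h_ke^{u_k}\leq C\Big(\frac{\mu_k}s\Big)^\theta\qquad\hbox{for all }2r_k\leq s\leq\delta .
\end{equation}
\end{cor}

\begin{proof}
For $2r_k\leq r\leq\delta$, let $V(y)=u_k(x_k+ry)+n\log r$. By \eqref{neckhyp}, $V$ and $|\Delta_nV|$ are bounded from above in $D=\{\frac12<|y|<2\}$, uniformly in $k$ and $r$. Using \eqref{harnack} with $K=\partial B_1$, and then \eqref{decay} with $\tau=1$, we find
$$
\max_{\partial B_1}V\leq\theta\min_{\partial B_1}V+C\leq C-\theta\log\frac r{\mu_k}.
$$
Thus $h_ke^{u_k}\leq C\mu_k^\theta\,r^{-n-\theta}$ on $\partial B_r(x_k)$, and \eqref{neck} follows by integration.
\end{proof}

\section{Isolated blow-up points}\label{sec:isolated}

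We need the following part of the concentration-compactness principle \cite{BrMe,AgPe}. It follows quickly from the previous section, as shown in the appendix.

\begin{lm}\label{lm:conc}
Assume \eqref{seq}--\eqref{weak}. Then $\beta_q\geq c_n\omega_n$ for every $q\in\mathcal S$. Let $B$ be an open ball centered at a point $p\in\mathcal S$, with $\overline B\subset\Omega$. There is a subsequence whose blow-up set, still denoted by $\mathcal S$, has finitely many points in $B$, and along which $u_k\to-\infty$ locally uniformly in $B\setminus\mathcal S$. In particular $\nu=\sum_{q\in\mathcal S\cap B}\beta_q\delta_q$ in $B$.
\end{lm}

From now on we assume \eqref{seq}--\eqref{weak} and fix $p\in\mathcal S$. Passing to a subsequence does not change $\beta_p$. Lemma \ref{lm:bubble} gives $h(p)>0$, together with points $x_k\to p$ and scales $\mu_k\to0$. By Lemma \ref{lm:conc} we may assume that, for some $\delta>0$ with $\overline{B_{3\delta}(p)}\subset\Omega$,
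\begin{equation}\label{away}
u_k\to-\infty\quad\hbox{locally uniformly in }B_{3\delta}(p)\setminus\{p\}.
\end{equation}
Consequently
\begin{equation}\label{beta}
\beta_p=\lim_{k\to+\infty}\int_{B_\delta(x_k)}h_ke^{u_k}.
\end{equation}
As in \cite{EsLu}, the blow-up is called isolated if, for some $A>0$ and all large $k$,
\begin{equation}\label{isolated}
|x-x_k|^ne^{u_k(x)}\leq A\quad\hbox{in }B_{2\delta}(x_k).
\end{equation}

\begin{pro}\label{pro:isolated}
If \eqref{isolated} holds, then $\beta_p=c_n\omega_n$.
\end{pro}

\begin{proof}
Apply Corollary \ref{cor:neck} with $r_k=\mu_k$ and $s=L\mu_k$, where $L\geq2$. Letting $k\to+\infty$ and using \eqref{conv} and \eqref{beta}, we obtain
$$
0\leq\beta_p-\int_{B_L}h(p)e^U\leq CL^{-\theta}.
$$
As $L\to+\infty$, this gives $\beta_p=M=c_n\omega_n$.
\end{proof}

\section{Quantization in the general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
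We already know that $h(p)>0$. We prove the following assertion by induction on $N$:

\smallskip
\emph{for every domain, every sequence satisfying \eqref{seq}--\eqref{weak}, and every $p\in\mathcal S$ such that $\beta_p<Nc_n\omega_n$, one has $\beta_p\in c_n\omega_n\mathbb N$.}

\smallskip
\noindent For $N=1$ it is vacuous, by Lemma \ref{lm:conc}. Assume it for some $N\geq1$, let $\beta_p<(N+1)c_n\omega_n$, and take $x_k,\mu_k,\delta$ as in Section \ref{sec:isolated}. Define $r_k$ as the smallest number $r\geq\mu_k$ such that
$$
|x-x_k|^ne^{u_k(x)}\leq1\qquad\hbox{for }r\leq|x-x_k|\leq2\delta .
$$
By \eqref{away}, any fixed $r\in(0,2\delta)$ is admissible for $k$ large, so $r_k$ is well defined and $r_k\to0$. Up to a subsequence, one of the following cases occurs.

\medskip\noindent
\underline{\bf Case (i)}: $r_k/\mu_k$ is bounded.

\smallskip\noindent
By \eqref{conv}, the function $|x-x_k|^ne^{u_k}$ is uniformly bounded in $B_{r_k}(x_k)$ too. Thus \eqref{isolated} holds, and $\beta_p=c_n\omega_n$ by Proposition \ref{pro:isolated}.

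\medskip\noindent
\underline{\bf Case (ii)}: $r_k/\mu_k\to+\infty$.

\smallskip\noindent
For $k$ large, the functions $v_k(y)=u_k(x_k+r_ky)+n\log r_k$ satisfy \eqref{seq}--\eqref{vol} in $B_4$, with weights $\tilde h_k(y)=h_k(x_k+r_ky)$ converging uniformly to $h(p)$. We may assume that the measures $\tilde h_ke^{v_k}$ converge weakly. By \eqref{beta} and Corollary \ref{cor:neck} with $s=2r_k$,
\begin{equation}\label{allmass}
\beta_p=\lim_{k\to+\infty}\int_{B_{2r_k}(x_k)}h_ke^{u_k}=\lim_{k\to+\infty}\int_{B_2}\tilde h_ke^{v_k}.
\end{equation}
Furthermore
\begin{equation}\label{three}
v_k(0)=n\log\frac{r_k}{\mu_k}\to+\infty,\qquad v_k\leq0\ \hbox{ in }B_4\setminus B_1,\qquad\max_{\partial B_1}v_k=0,
\end{equation}
where the last equality follows from the minimality of $r_k$, since $r_k>\mu_k$.

Pass to the subsequence given by Lemma \ref{lm:conc} for $v_k$ and the ball $B_3$. Call $\tilde{\mathcal S}$ its blow-up set and $\tilde\beta_q$ the corresponding masses. By \eqref{three}, $\tilde{\mathcal S}$ contains $0$ and lies in $\overline{B_1}$. It also meets $\partial B_1$, because otherwise $v_k\to-\infty$ uniformly on $\partial B_1$, against \eqref{three}. Hence \eqref{allmass} becomes
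$$
\beta_p=\sum_{q\in\tilde{\mathcal S}}\tilde\beta_q,
$$
a finite sum of at least two terms, each of which is at least $c_n\omega_n$. Every term therefore satisfies $\tilde\beta_q\leq\beta_p-c_n\omega_n<Nc_n\omega_n$. The inductive assumption, applied to $v_k$, gives $\tilde\beta_q\in c_n\omega_n\mathbb N$ for all $q\in\tilde{\mathcal S}$, and so $\beta_p\in c_n\omega_n\mathbb N$.
\end{proof}

\section{Appendix}

We prove here the two standard lemmas used above. The first proof relies only on \eqref{mass} and on the local estimates recalled at the beginning of Section \ref{sec:supinf}.

\begin{proof}[Proof of Lemma \ref{lm:bubble}]
Let $\rho_k=e^{-\frac{u_k(z_k)}{2n}}\to0$, and let $x_k$ be a maximum point of
$$
(\rho_k-|x-z_k|)\,e^{\frac{u_k(x)}n}\qquad\hbox{in }\overline{B_{\rho_k}(z_k)}.
$$
Set $d_k=\rho_k-|x_k-z_k|\leq\rho_k$. Comparing the values at $x_k$ and $z_k$, we get $u_k(x_k)\geq u_k(z_k)$ and $d_k/\mu_k\geq1/\rho_k\to+\infty$. In $B_{d_k/2}(x_k)$ we have $\rho_k-|x-z_k|\geq d_k/2$, and thus $u_k\leq u_k(x_k)+n\log2$. In terms of $U_k$, this gives
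$$
-\Delta_nU_k=h_k(x_k+\mu_ky)e^{U_k},\quad U_k\leq n\log2\quad\hbox{in }B_{d_k/(2\mu_k)},\qquad U_k(0)=0 .
$$
By \eqref{harnack}, $U_k$ is locally uniformly bounded. By the $C^{1,\alpha}$ estimates, a subsequence converges in $C^1_{loc}(\mathbb R^n)$ to a solution $U\leq n\log2$ of $-\Delta_nU=h(p)e^U$. A change of variables gives the equality in \eqref{M}.

If \eqref{vol} holds, then $\int_{\mathbb R^n}e^U<+\infty$. This rules out $h(p)=0$, since $U$ would then be $n$-harmonic and bounded from above, hence constant. So $h(p)>0$ in either case. Finally, \eqref{mass} applied to $U+\log h(p)$ shows that $M=c_n\omega_n$ whenever $M$ is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:conc}]
If $q\in\mathcal S$, then \eqref{M} gives $\nu(\overline{B_\rho(q)})\geq c_n\omega_n$ for all small $\rho>0$, so $\beta_q\geq c_n\omega_n$. Passing to a subsequence preserves $\nu$ and can only enlarge $\mathcal S$. Hence every subsequence has at most $\nu(B)/(c_n\omega_n)$ blow-up points in $B$, and we choose one with the largest number of them. Along it, $u_k$ is locally uniformly bounded from above in $B\setminus\mathcal S$, for otherwise a further subsequence would have one more blow-up point in $B$.

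Now apply Lemma \ref{lm:bubble} at $p$, and fix $r>0$ so small that $K_0=\{\frac r2\leq|x-p|\leq2r\}$ lies in $B\setminus\mathcal S$. For $k$ large we have $\partial B_r(x_k)\subset K_0$, so $\min_{K_0}u_k\to-\infty$ by \eqref{decay}. Let $K$ be any compact set with $K_0\subset K\subset B\setminus\mathcal S$. Since $B\setminus\mathcal S$ is connected, $K$ is contained in a connected open set $D$ with $\overline D\subset B\setminus\mathcal S$. Then \eqref{harnack} gives
$$
\max_Ku_k\leq\theta\min_Ku_k+C\to-\infty .
$$
In particular $\nu$ vanishes on $B\setminus\mathcal S$.
\end{proof}

\end{document}
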